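\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\def\P{\mathbb{P}}
\def\Gr{\mathbb{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An elementary dimension count for hypersurfaces
with a large singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slavov proved that among the hypersurfaces of large degree $l$ in $\P^n$
with singular locus of dimension at least $b$, those singular along a
$b$-plane form the unique component of maximal dimension. We give a short
proof by two dimension counts. It is the same over every algebraically
closed field, and it applies as soon as $l\geq 3^{b+1}(n-b+1)$. The same
counts identify the second largest component in every characteristic.
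\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary
characteristic. Given integers $n\geq 3$, $1\leq b\leq n-1$ and $l\geq 2$,
let $V$ be the space of forms of degree $l$ on $\P^n$, and put
\begin{align*}
X&=\{[F]\in\P(V)\mid \dim\Sing F\geq b\},\\
X^1&=\{[F]\in\P(V)\mid \Sing F\ \text{contains a $b$-plane}\}.
\end{align*}
Our purpose is to give a simple proof of the following.

\begin{theorem}\label{main}
If $l\geq 3^{b+1}(n-b+1)$, then $X^1$ is an irreducible component of $X$,
and every other component has strictly smaller dimension.
\end{theorem}

This is the main theorem of Slavov \cite[Theorem 1.1]{S}, where the lower
bound on $l$ is an effectively computable function of $n$, $b$ and the
characteristic. Some lower bound is needed, contrary to the expectation
expressed in \cite{S}. For $(n,b,l)=(5,3,3)$, Lemma \ref{linear} gives
$\dim X^1=23$, whereas the unions of a hyperplane and a quadric form a
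subset of $X$ of dimension $5+20=25$.

Let $X^2$ be the closure of the set of hypersurfaces that are singular
along an integral quadric of dimension $b$. The next statement was proved,
for large $l$ and in positive characteristic, in \cite[Theorem 1.2]{S}.
Our argument covers characteristic $0$ as well.

\begin{theorem}\label{second}
If $l\geq 2\cdot 3^{b+1}(n-b+1)$, then $X^2$ is an irreducible component
of $X$ different from $X^1$, and every component other than these two has
dimension less than $\dim X^2$.
\end{theorem}

As in \cite{S}, we separate the $b$-dimensional varieties
$C\subset\Sing F$ of small degree from those of large degree. In \cite{S},
small degrees are treated with Hilbert schemes and a degeneration of $C$
to a union of linear spaces. Large degrees are treated over finite fields,
by Poonen's decoupling of partial derivatives \cite{Po} and the Lang--Weil
estimate, and a further argument carries the result to characteristic $0$.
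Tseng \cite{T} obtains the much better range $l\geq 7$ for $b=1$ in
characteristics $0$ and $2$, again by reduction to positive characteristic
and decoupling. None of these tools is needed here.

Here is the idea. We measure $C$ by the largest degree $d$ among its $n-b$
coordinate projections to $\P^{b+1}$. When $d\leq l/3$, the equations of
these projections serve as parameters for $C$, and a divisibility argument
shows that each increase of $d$ adds more conditions on $F$ than
parameters.

When $d>l/3$, we do not parametrize $C$ at all. Let $t=\lfloor l/3\rfloor$.
Then $C$ contains $m=\binom{t+b+1}{b+1}$ points that can be separated by
forms of degree $t$. Squaring the separating forms shows that singularity
at these points imposes $(n+1)m$ independent conditions on $F$, while the
points depend on only $nm$ parameters. Since $m$ grows like $l^{b+1}$ and
the codimension of $X^1$ grows like $l^b$, this is enough.

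The device of counting finitely many moving singular points was used by
Pukhlikov \cite[Section 3]{P1}, \cite[Section 2.2]{P2}. He takes linearly
independent points in each member of a grid of linear sections. For a
nondegenerate $C$ this gives codimension at least
$(n-b+1)\binom{l-3+b}{b}$, a number just below the codimension of
$X^1$.\footnote{Proposition 2.1 in the arXiv version of \cite{P2} is
printed with $\binom{l-2+b}{b+1}$, in our notation. The number of lattice
points of the simplex used in its proof is $\binom{l-3+b}{b}$.}
What makes the device sufficient here is the choice of points by means of
the forms of degree $t$. The squaring step is familiar from Hermite
interpolation, and Lemma \ref{double} is an easy case of known regularity
bounds for the square of an ideal of points \cite{C,GGP}. The use of a
projection to find forms that do not vanish on $C$ appears in
\cite[Section 2.3]{P2}. For a hypersurface $C$ in a $(b+1)$-plane, counts
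like that of Lemma \ref{conditions} appear in \cite[Section 7.3]{S} and
\cite[Section 1.2]{P2}. No result of these papers is assumed below.

\section{Notation}

Put $c=n-b$, and denote the coordinates on $\P^n$ by $x=(x_0,\dots,x_b)$
and $y=(y_1,\dots,y_c)$. Let $S=k[x,y]$, so that $V=S_l$, and let
\[r(j)=\dim k[x]_j=\binom{j+b}{b}\qquad(j\geq 0).\]
This is an increasing function of $j$. A form of degree $d$ in $k[x,y_i]$
is \emph{monic} if the coefficient of $y_i^d$ is $1$.

We write $Z(\cdot)$ for a common zero set in $\P^n$, and $\Sing F$ for the
common zero set of $F$ and its partial derivatives. For a subset
$C\subset\P^n$, let
\[W_C=\{F\in V\mid C\subset\Sing F\},\]
a linear subspace of $V$. From now on $X$, $X^1$ and $X^2$ stand for the
corresponding affine cones in $V$. The codimension of a subset of $V$ is
that of its closure. The set $X$ is closed, by upper semicontinuity of
fiber dimension for projective morphisms.

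\section{Incidence correspondences and projections}

Both of our counts have the following form.

\begin{lemma}\label{count}
Let $T$ be a variety, and let $\Omega\subset T\times V$ be a closed subset
whose fibers over $T$ all have codimension at least $e$ in $V$. Suppose
that over every point of a set $Y\subset V$, the fiber of $\Omega$ is
nonempty and has dimension at least $f\geq 0$. Then
\[\codim Y\geq e+f-\dim T.\]
\end{lemma}

\begin{proof}
The theorem on the dimension of fibers, applied to the two projections,
gives $\dim\overline{Y}+f\leq\dim\Omega\leq\dim T+\dim V-e$.
\end{proof}

Let $\Lambda=Z(x_0,\dots,x_b)$, a linear space of dimension $c-1$. Call a
closed subset $C\subset\P^n$ \emph{admissible} if it is irreducible, has
dimension $b$, and does not meet $\Lambda$. On such a $C$, the projection
$[x:y]\mapsto[x:y_i]$ is a finite morphism. Its image is an irreducible
hypersurface in $\P^{b+1}$ that misses $[0:\dots:0:1]$, so it has an
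irreducible monic equation $P_i\in k[x,y_i]$. Thus
\begin{equation}\label{divides}
\text{a form in $k[x,y_i]$ vanishes on $C$ if and only if $P_i$ divides it.}
\end{equation}
Define
\[\delta(C)=\max_{1\leq i\leq c}\deg P_i,\qquad
Y_d=\bigcup_{\substack{C\ \text{admissible}\\ \delta(C)=d}}W_C,\qquad
Y_{>t}=\bigcup_{d>t}Y_d.\]

\begin{lemma}\label{dense}
The set $X\setminus X^1$ lies in the closure of $Y_{>1}$.
\end{lemma}

\begin{proof}
Let $F\in X\setminus X^1$, and choose an irreducible closed
$C\subset\Sing F$ of dimension $b$; it is not a $b$-plane. Since
$\dim C+\dim\Lambda<n$, the variety $g^{-1}C$ is admissible for all $g$ in
a dense open subset of $\GL_{n+1}$. An admissible variety with $\delta=1$
lies in the $b$-plane $Z(P_1,\dots,P_c)$ and so equals it. Hence
$\delta(g^{-1}C)>1$ and $F\circ g\in Y_{>1}$ for all these $g$. Letting
$g$ specialize to the identity gives the claim.
\end{proof}

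\section{The case of small degree $d$}

For $1\leq d\leq l/2$, set
\begin{align*}
\beta_d&=\sum_{j=1}^d\bigl(r(l-2j+2)+r(l-2j+1)+(c-1)\,r(l-j)\bigr),\\
e_d&=\beta_d-c\sum_{j=1}^d r(j).
\end{align*}
If $j\leq l/3$, then the $j$-th summand of $\beta_d$ is at least
$(c+1)\,r(j)$. Therefore
\begin{equation}\label{increasing}
e_1<e_2<\dots<e_{\lfloor l/3\rfloor}.
\end{equation}

\subsection{The linear case}

We recall the standard computation of the dimension of $X^1$.

\begin{lemma}\label{linear}
The set $X^1$ is closed and irreducible, and its codimension is
$e_1=r(l)+c\,r(l-1)-c(b+1)$.
\end{lemma}

\begin{proof}
A form is singular along $L_0=Z(y_1,\dots,y_c)$ exactly when it has no
monomial of degree at most $1$ in $y$. There are $r(l)+c\,r(l-1)$ such
monomials. So the pairs $(L,F)$ with $F\in W_L$ form a subbundle of this
corank in $\Gr(b,n)\times V$, where $\Gr(b,n)$ is the Grassmannian of
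$b$-planes, of dimension $c(b+1)$. The image $X^1$ of the subbundle is
closed and irreducible.

It remains to exhibit one nonempty finite fiber over $X^1$. Take
$F\in k[y]_l$ defining a smooth hypersurface in $\P^{c-1}$, or $F=y_1^l$
if $c=1$. Then $\Sing F=L_0$, so the fiber over $F$ is a point.
\end{proof}

\subsection{Conditions and parameters}

\begin{lemma}\label{conditions}
If $C$ is admissible and $\delta(C)=d\leq l/2$, then
$\codim W_C\geq\beta_d$.
\end{lemma}

\begin{proof}
Renumber the $y_i$ so that $P=P_1$ has degree $d$. Let $U\subset V$ be the
space of forms
\[F=A+y_2A_2+\dots+y_cA_c,\]
where $A,A_i\in k[x,y_1]$, $\deg_{y_1}A<2d$ and $\deg_{y_1}A_i<d$. Counting
monomials gives $\dim U=\beta_d$, so it is enough to show that
$U\cap W_C=0$.

Let $F\in U\cap W_C$. For $i\geq 2$, the form $A_i=\partial F/\partial y_i$
vanishes on $C$. By \eqref{divides} it is divisible by $P$, and so it is
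zero. Now $F=A$ vanishes on $C$, so $A=PB$ with $B\in k[x,y_1]$. The
irreducible form $P$ has a nonzero partial derivative
$\partial P/\partial z$, since otherwise $k$ would have characteristic
$p>0$ and $P$ would be a $p$-th power. By \eqref{divides} again, $P$
divides
\[\frac{\partial A}{\partial z}
=P\,\frac{\partial B}{\partial z}+B\,\frac{\partial P}{\partial z}.\]
Hence $P\mid B$ and $P^2\mid A$. As $\deg_{y_1}A<2d$, we get $A=0$.
\end{proof}

\begin{proposition}\label{small}
For $1\leq d\leq l/2$, we have $\codim Y_d\geq e_d$.
\end{proposition}

\begin{proof}
Let $T$ be the set of tuples $Q=(Q_1,\dots,Q_c)$ of monic forms
$Q_i\in k[x,y_i]_d$, at least one of which is irreducible. It is open in
an affine space of dimension $c\sum_{j=1}^d r(j)$. By upper
semicontinuity, the set
\[\Omega=\{(Q,F)\in T\times V\mid\dim\,(Z(Q)\cap\Sing F)\geq b\}\]
is closed.

Fix $Q\in T$. Since the $Q_i$ are monic, $Z(Q)$ misses $\Lambda$, so it
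has dimension at most $b$. The fiber of $\Omega$ over $Q$ is therefore the
union of the spaces $W_C$ over the finitely many $b$-dimensional
components $C$ of $Z(Q)$. Each such $C$ is admissible, with $P_i\mid Q_i$
for all $i$. As some $Q_i$ is irreducible, $\delta(C)=d$. By Lemma
\ref{conditions}, the fiber has codimension at least $\beta_d$.

Conversely, any admissible $C$ with $\delta(C)=d$ lies in $Z(Q)$ for the
point $Q\in T$ given by $Q_i=y_i^{d-\deg P_i}P_i$. So the image of
$\Omega$ in $V$ contains $Y_d$. Apply Lemma \ref{count} with $e=\beta_d$
and $f=0$.
\end{proof}

\section{The case of large degree $d$}

Call a tuple $(p_1,\dots,p_m)$ of points of $\P^n$ \emph{$t$-independent}
if there are $G_1,\dots,G_m\in S_t$ with $G_i(p_i)\neq 0$ and $G_i(p_j)=0$
for $j\neq i$. Equivalently, the evaluations at (representatives of) the
$p_i$ are linearly independent functionals on $S_t$. This is an open
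condition on $(\P^n)^m$.

\begin{lemma}\label{double}
If $(p_1,\dots,p_m)$ is $t$-independent and $l\geq 2t+1$, then
\[\codim W_{\{p_1,\dots,p_m\}}=(n+1)m.\]
\end{lemma}

\begin{proof}
For each $i$, choose a coordinate that is nonzero at $p_i$. Given a form
$F$, dehomogenize it with respect to that coordinate, and let $J_i(F)$ be
its class in $\mathcal{O}_{p_i}/\mathfrak{m}_{p_i}^2\simeq k^{n+1}$. By
Euler's formula, $p_i\in\Sing F$ if and only if $J_i(F)=0$. So we must
show that $(J_1,\dots,J_m)\colon V\to(k^{n+1})^m$ is onto.

Consider $F=G_i^2H$ with $H\in S_{l-2t}$. For $j\neq i$ we have
$J_j(F)=0$. On the other hand, $J_i(F)=J_i(G_i)^2J_i(H)$ takes every value
as $H$ varies, because $J_i(G_i)$ is a unit and $l-2t\geq 1$.
\end{proof}

\begin{proposition}\label{large}
If $t\geq 0$ and $l\geq 2t+1$, then
\[\codim Y_{>t}\geq(b+1)\binom{t+b+1}{b+1}=(t+1)\,r(t+1).\]
\end{proposition}

\begin{proof}
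Put $m=\binom{t+b+1}{b+1}$. Let $T\subset(\P^n)^m$ be the open set of
$t$-independent tuples, and let
\[\Omega=\{((p_1,\dots,p_m),F)\in T\times V\mid p_1,\dots,p_m\in\Sing F\}.\]
By Lemma \ref{double}, the fibers of $\Omega$ over $T$ have codimension
$(n+1)m$.

Let $F\in W_C$, where $C$ is admissible and $\deg P_i>t$ for some $i$. By
\eqref{divides}, no nonzero element of the $m$-dimensional space
$k[x,y_i]_t$ vanishes on $C$. So the evaluations at points of $C$ span the
dual of this space, and some $m$ of them are independent. Thus $T\cap C^m$
is a nonempty open subset of the irreducible variety $C^m$, and the fiber
of $\Omega$ over $F$ has dimension at least $bm$. Lemma \ref{count} gives
\[\codim Y_{>t}\geq(n+1)m+bm-nm=(b+1)m.\qedhere\]
\end{proof}

\section{Proof of the main theorem}

\subsection{The largest component}

Let $t=\lfloor l/3\rfloor$, so that $2t+1\leq l<3(t+1)$. From
$r(j)=\prod_{i=1}^b(j+i)/i$ we get $r(l)\leq 3^b\,r(t+1)$. Proposition
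\ref{large} therefore yields
\begin{equation}\label{tail}
\codim Y_{>t}>\frac{l}{3^{b+1}}\,r(l).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Since $l\geq 3^{b+1}(c+1)$, inequality \eqref{tail} gives
\[\codim Y_{>t}>(c+1)\,r(l)>e_1.\]
For $2\leq d\leq t$, Proposition \ref{small} and \eqref{increasing} give
$\codim Y_d\geq e_d>e_1$. So the finite union
$Y_{>1}=Y_2\cup\dots\cup Y_t\cup Y_{>t}$ has codimension greater than
$e_1$. By Lemma \ref{dense}, so does $X\setminus X^1$. By Lemma
\ref{linear}, $X^1$ is closed and irreducible of codimension $e_1$, and
the theorem follows.
\end{proof}

\subsection{The second largest component}

This subsection is needed only for Theorem \ref{second}.

\begin{lemma}\label{quadric}
For $l\geq 5$, the set $X^2$ is irreducible, has codimension at most
$\beta_2$, and is not contained in $X^1$.
\end{lemma}

\begin{proof}
In suitable coordinates, an integral quadric of dimension $b$ is $C=Z(I)$,
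where $I=(P,y_2,\dots,y_c)$ and $P\in k[x,y_1]_2$ is monic and
irreducible. Let $U$ be as in the proof of Lemma \ref{conditions}, with
$d=2$. Division with remainder by $P^2$ and $P$ shows that $V=U+(I^2)_l$.
Since $(I^2)_l\subset W_C$ and $U\cap W_C=0$, we get $W_C=(I^2)_l$, of
codimension $\beta_2$. In particular $\codim X^2\leq\beta_2$. Moreover,
$X^2$ is the closure of the set of forms
\[\Bigl(P^2H+\sum_{i\geq 2}Py_iH_i+\sum_{i,j\geq 2}y_iy_jH_{ij}\Bigr)\circ g,\]
with $P$ as above, $H\in S_{l-4}$, $H_i\in S_{l-3}$, $H_{ij}\in S_{l-2}$
and $g\in\GL_{n+1}$. These parameters range over an irreducible variety,
so $X^2$ is irreducible.

For $p\notin C$, pick $G\in I_2$ with $G(p)\neq 0$. Then
$G^2S_{l-4}\subset W_C$, so, as in Lemma \ref{double}, singularity at $p$
imposes $n+1$ independent conditions on $W_C$. Since $p$ depends on $n$
parameters, a general $F\in W_C$ has $\Sing F=C$. Such an $F$ is not in
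$X^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $F\in X\setminus(X^1\cup X^2)$, and let $C\subset\Sing F$ be closed
and irreducible of dimension $b$. A variety of degree $1$ is linear, and
one of degree $2$ is a quadric hypersurface in its linear span
\cite[Exercises I.7.6 and I.7.8]{H}. So $\deg C\geq 3$. After a general
change of coordinates, $C$ is admissible and, by Bertini's theorem, meets
$Z(x_1,\dots,x_b)$ in $\deg C$ distinct points, at which $y_1/x_0$ takes
distinct values. These values are roots of the monic polynomial
$P_1(1,0,\dots,0,y_1)$, so $\delta\geq 3$. As in Lemma \ref{dense}, it
follows that $F$ lies in the closure of $Y_{>2}$.

Next we check that $\codim Y_{>2}>\beta_2$. By \eqref{tail},
\[\codim Y_{>t}>2(c+1)\,r(l)\geq\beta_2.\]
For $3\leq d\leq t$ we have $\codim Y_d\geq e_3$, by Proposition
\ref{small} and \eqref{increasing}. Finally,
\[e_3-\beta_2\geq(c+1)\,r(l-5)-3c\,r(3)>0,\]
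because $l\geq 36$ and $r(l-5)/r(3)\geq(l-4)/4>3$.

Thus $X\setminus(X^1\cup X^2)$ has smaller dimension than $X^2$, by Lemma
\ref{quadric}. The same lemma says that $X^2$ is irreducible and not
contained in $X^1$. So $X^2$ is a component of $X$, and every component
other than $X^1$ and $X^2$ has smaller dimension.
\end{proof}

\end{document}
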